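\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\J{{\mathcal J}}
\def\NN{{\mathcal N}}
\def\T{{\mathcal T}}
\def\hX{{\widehat X}}
\def\hY{{\widehat Y}}
\def\hZ{{\widehat Z}}
\def\hP{{\widehat P}}
\def\hI{{\widehat I}}
\def\hJ{{\widehat J}}
\def\hK{{\widehat K}}
\def\cut{\operatorname{cut}}
\def\capa{\operatorname{cap}}
\def\wt{\operatorname{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Cubic submodular functions are cut functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the functions of ordered variables that are computed by minimum cuts in a network with auxiliary vertices, or {\it cut functions} for short. We show that a third-order energy with any number of labels is a cut function if and only if it is submodular, and we construct a network whose size is linear in the size of the input. This was previously known for two labels, and for second-order energies. More generally, we prove that every submodular function of degree three on a finite distributive lattice is a cut function, and we determine the distributive lattices on which all submodular functions are cut functions. The network computes a plane partition of minimum weight.
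\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A standard way to minimize a submodular function is to encode it as a minimum cut problem, at the price of adding auxiliary vertices. In this paper we show that this can be done for every submodular function of degree three on a finite distributive lattice. The main case of interest is that of third-order energies whose variables take values in a totally ordered set of labels.

\subsection{}
A real function $f$ on a lattice is {\it submodular} if
$$
f(I \wedge J) + f(I \vee J) \leq f(I) + f(J)
$$
for all $I$ and $J$. Consider a directed network with a source, a sink, some terminals, and some auxiliary vertices. If we prescribe the terminals that lie on the source side, and minimize the capacity of the cut over the positions of the auxiliary vertices, then we obtain a submodular function of the prescribed set. We call the functions that arise in this way, up to an additive constant, {\it cut functions} (see \S\ref{ssec:networks}). They are also known as graph-representable functions, or as functions expressible by binary submodular functions.

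For polynomials in Boolean variables, it is known in which degrees submodularity is the only obstruction. Quadratic submodular polynomials are cut functions by work of Hammer \cite{Ham}. Billionnet and Minoux \cite{BM} proved the same for cubic submodular polynomials, and through the work of Kolmogorov and Zabih \cite{KZa} this became a basic tool in computer vision. \v{Z}ivn\'y, Cohen, and Jeavons \cite{ZCJ} showed that the statement fails in degree four.

\subsection{}
In many applications the variables take values in a chain $D = \{0,1,\ldots,N-1\}$ of {\it labels}, where $N \geq 2$. A variable $x$ is then represented by $N-1$ terminals, one for each of the conditions $x \geq i$. Ishikawa \cite{Ish} constructed networks for convex functions of a difference of two variables. Cohen, Cooper, Jeavons, and Krokhin \cite{CCJK} and Schlesinger and Flach \cite{SF} showed that all submodular functions of two variables are cut functions. For three or more variables, Ramalingam, Kohli, Alahari, and Torr \cite{RKAT} gave networks for special classes of functions, and other known classes are listed in \cite[Section 1.1]{ZCJ}. Since four variables are too many even when $N=2$, three is the only order that these results leave undecided. Our first theorem decides it.

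Let $\T$ be a set of $m$ three-element subsets of $\{1,\ldots,n\}$. A {\it third-order energy} is a function $f = \sum_{T \in \T} f_T$ on $D^n$, where $f_T$ is a real function of the three variables indexed by $T$, given by its table of $N^3$ values. No condition is imposed on the individual terms.

\begin{theorem}\label{thm:energy}
A third-order energy $f$ is a cut function if and only if it is submodular. In that case it is represented by a network with $mN^3$ auxiliary vertices and at most $4mN^3$ arcs. One can test $f$ for submodularity, and construct the network, with $O(mN^3)$ arithmetic operations and comparisons.
\end{theorem}

In particular, every submodular third-order energy can be minimized by a single minimum cut computation. For one term, the number of arcs is optimal up to a constant factor (Proposition~\ref{prop:lower}).

\subsection{}
The argument does not require the variables to be totally ordered. By Birkhoff's theorem \cite{Bir}, a finite distributive lattice is the lattice $\J(P)$ of order ideals of a finite poset $P$. We call a function on $\J(P)$ {\it cubic} if it is a polynomial of degree at most three in the indicator vector of the ideal. When $P$ is an antichain these are the cubic polynomials of \cite{BM}, and when $P$ is a disjoint union of chains they are the sums of functions of at most three ordered variables.

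\begin{theorem}\label{thm:cubic}
Let $P$ be a poset with $n$ elements and let $f:\J(P) \to \R$ be cubic. The following conditions are equivalent.
\begin{enumerate}
\item The function $f$ is submodular.
\item The function $f$ is a cut function.
\item The function $f$ is represented by a network with $(n+1)^3$ auxiliary vertices.
\end{enumerate}
\end{theorem}

Together with the example of \cite{ZCJ}, this gives a complete list of the distributive lattices on which the two notions agree.

\begin{theorem}\label{thm:width}
Every submodular function on $\J(P)$ is a cut function if and only if $P$ has no antichain with four elements.
\end{theorem}

\subsection{}\label{ssec:example}
A small example shows why these theorems are not obtained by applying \cite{BM} to the Boolean variables attached to the terminals. We write $[\,\cdot\,]$ for the indicator of a condition. Let $x,y \in \{0,1\}$ and $z \in \{0,1,2\}$, put $z_1 = [z \geq 1]$ and $z_2 = [z \geq 2]$, and consider the submodular function
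$$
f(x,y,z) = -\max(0,\,x+y+z-2) = -xyz_1 + xyz_2 - xz_2 - yz_2.
$$
The multilinear polynomials that agree with $f$ whenever $z_1 \geq z_2$ are those of the form $f + (1-z_1)z_2\, u(x,y)$. Such a polynomial is cubic only if $u$ has no $xy$ term. But then its restriction to $(z_1,z_2) = (0,1)$ contains $xy$ with coefficient $+1$, so it is not submodular. Thus $f$ has no cubic submodular extension to $\{0,1\}^4$.

Our construction introduces three auxiliary variables $h_{10},h_{01},h_{11} \in \{0,1,2,3\}$, subject to
$$
z \leq h_{11}, \qquad h_{11} \leq h_{10} \leq 2+x, \qquad h_{11} \leq h_{01} \leq 2+y,
$$
and gives the formula
\begin{equation}\label{eq:example}
f(x,y,z) = -z + \min_h \big( [h_{11} = 1] + [h_{10} = 2] + [h_{01} = 2] \big).
\end{equation}
For instance, take $(x,y,z) = (1,0,1)$. The first cost can be avoided only by raising $h_{11}$ to $2$, which forces $h_{01} = 2$. The minimum is therefore $1$, in agreement with $f(1,0,1) = 0$. Each cost in \eqref{eq:example} involves one variable and each constraint is a monotone condition on two variables, so the right-hand side is a cut function.

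\subsection{}
We briefly describe the proofs. The third differences of a submodular function of three ordered variables form a three-dimensional array. After a normalization and a change of sign, submodularity says that the partial sums of this array along every line are nonnegative. We call such an array a {\it ballot array}. We use the partial sums in one direction as weights on the columns of a plane partition, and show that the plane partition of minimum weight, among those satisfying certain boundary conditions, is a union of two boxes (Theorem~\ref{thm:formula}). The partial sums in the other two directions enter through the following observation: when a rectangle at the corner is removed from a Young diagram, what remains can be cut into initial segments of rows and columns. The same argument applies to a product of any three posets. A cubic function on an arbitrary distributive lattice is reduced to this situation by polarization.

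\smallskip
\noindent
{\bf Organization.} In \S\ref{sec:prelim}, we recall submodular functions and networks. In \S\ref{sec:ballot}, we introduce ballot arrays and prove the plane partition formula. In \S\ref{sec:cubic}, we prove Theorem~\ref{thm:cubic}. In \S\ref{sec:labels}, we prove Theorem~\ref{thm:energy} and give applications to valued constraints. Theorem~\ref{thm:width} is proved in \S\ref{sec:width}.

\begin{remark}
The dividing line between three and four also occurs for the dimensions of intersections of flags of subspaces. Shapiro, Shapiro, and Vainshtein \cite{SSV} analyze the relative position of three flags by passing through the subspaces of one flag in turn, while Billey and Vakil \cite{BV} show that for four flags the natural combinatorial conditions do not guarantee realizability. The layers of our network follow the pattern of the three-flag case, although we use no result of these papers. The passage from weighted order ideals to cuts is due to Picard \cite{Pic}. The ``only if'' direction of Theorem~\ref{thm:width} is in substance the theorem of \cite{ZCJ}.
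\end{remark}

\section{Submodular functions and networks}\label{sec:prelim}

\subsection{}\label{ssec:ideals}
All posets are finite. An {\it ideal} of a poset $P$ is a downward closed subset, possibly empty. The ideals form a lattice $\J(P)$ under union and intersection, and $\J(P \sqcup Q) = \J(P) \times \J(Q)$.

For $A \subseteq P$, define $\chi_A : \J(P) \to \{0,1\}$ by $\chi_A(I) = [A \subseteq I]$. This function is unchanged if $A$ is replaced by its set of maximal elements. Antichains are in bijection with the ideals that they generate, so by triangularity every function on $\J(P)$ has a unique expansion
\begin{equation}\label{eq:expansion}
f = \sum_{A \text{ an antichain}} f_A\, \chi_A .
\end{equation}
The function $f$ is cubic exactly when $f_A = 0$ for $|A| > 3$. We call $f$ {\it affine} if $f_A = 0$ for $|A| > 1$.

\subsection{}
Let $I$ be an ideal and let $i \neq j$ be minimal elements of $P \setminus I$. The corresponding {\it second difference} of $f$ is
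$$
f(I \cup \{i,j\}) - f(I \cup \{i\}) - f(I \cup \{j\}) + f(I).
$$
We will use the following standard criterion.

\begin{lemma}\label{lem:local}
A function on $\J(P)$ is submodular if and only if all of its second differences are nonpositive.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Given ideals $I$ and $J$, list $I \setminus J = \{i_1,\ldots,i_a\}$ and $J \setminus I = \{j_1,\ldots,j_b\}$ in the order of a linear extension of $P$. The sets
$$
(I \cap J) \cup \{i_1,\ldots,i_p\} \cup \{j_1,\ldots,j_q\}, \qquad 0 \leq p \leq a, \quad 0 \leq q \leq b,
$$
are ideals and form a grid. The second differences of the $ab$ squares of this grid add up to $f(I \cup J) - f(I) - f(J) + f(I \cap J)$.
\end{proof}

\subsection{}\label{ssec:networks}
A {\it network over $P$} is a finite directed graph $\NN$ with vertex set $\{s,t\} \sqcup P \sqcup H$, whose arcs have capacities in $[0,\infty]$. The elements of $P$ are the {\it terminals} and the elements of $H$ are the {\it auxiliary vertices}. For $S \subseteq P \sqcup H$, let $\capa(S)$ be the total capacity of the arcs that leave $S \cup \{s\}$. For $I \in \J(P)$, set
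$$
\cut_\NN(I) := \min_{W \subseteq H} \capa(I \cup W).
$$
We say that $\NN$ {\it represents} $f : \J(P) \to \R$ if $f - \cut_\NN$ is a real constant, and we call $f$ a {\it cut function} if some network represents it.

Infinite capacities are only a convenience: if $\NN$ represents $f$, they can be replaced by any number larger than all the values of $\cut_\NN$. To minimize $f$, one adds an arc of infinite capacity from each element of $P$ to each element that it covers, and computes a minimum cut between $s$ and $t$.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item Every cut function is submodular.
\item A sum of cut functions is a cut function, and the numbers of arcs and of auxiliary vertices add.
\item An affine function is represented by a network with no auxiliary vertices and at most one arc for each terminal.
\item If $F$ is a cut function on $\J(P)^3$, then $I \mapsto F(I,I,I)$ is represented by a network with the same auxiliary vertices.
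\end{enumerate}
\end{lemma}
\begin{proof}
The contribution of a single arc to $\capa$ is submodular, and hence so is $\capa$. If $W$ and $W'$ attain the minimum for $I$ and $I'$, then using $W \cap W'$ for $I \cap I'$ and $W \cup W'$ for $I \cup I'$ gives (1). For (2), glue the networks along $\{s,t\} \sqcup P$. For (3), note that an arc $v \to t$ of capacity $c$ contributes $c\,[v \in S]$ to $\capa(S)$, while an arc $s \to v$ of capacity $c$ contributes $c - c\,[v \in S]$. For (4), identify the three copies of each terminal.
\end{proof}

\section{Ballot arrays and plane partitions}\label{sec:ballot}

\subsection{}
For a poset $X$, let $\hX := X \sqcup \{0\}$ be the poset obtained by adjoining a least element $0$. For $I \in \J(X)$, we write $\hI := I \cup \{0\}$. These are the nonempty ideals of $\hX$.

Fix three posets $X,Y,Z$. A {\it segment} is a subset of $\hX \times \hY \times \hZ$ that is the product of an ideal in one factor and a single element in each of the other two. For an array $\gamma : \hX \times \hY \times \hZ \to \R$, we write $\gamma(S)$ for the sum of its entries over a subset $S$. We call $\gamma$ a {\it ballot array} if $\gamma(S) \geq 0$ for every segment $S$. Individual entries of a ballot array may be negative. Define
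\begin{equation}\label{eq:F}
F_\gamma(I,J,K) := -\gamma(\hI \times \hJ \times \hK), \qquad (I,J,K) \in \J(X) \times \J(Y) \times \J(Z).
\end{equation}
In this section we show that $F_\gamma$ is a cut function whenever $\gamma$ is a ballot array.

\begin{lemma}\label{lem:corner}
Let $\gamma$ be a ballot array, let $S$ be an ideal of $\hX \times \hY$, and let $B = \hI \times \hJ$ for some $I \in \J(X)$ and $J \in \J(Y)$. Then $\gamma((S \setminus B) \times \{k\}) \geq 0$ for every $k \in \hZ$.
\end{lemma}
\begin{proof}
A pair $(i,j)$ lies outside $B$ if and only if either $i \notin \hI$, or $i \in \hI$ and $j \notin \hJ$. Hence $S \setminus B$ is the disjoint union of the sets
$$
\{i\} \times \{j \in \hY \mid (i,j) \in S\} \quad \text{for } i \notin \hI, \qquad \{i \in \hI \mid (i,j) \in S\} \times \{j\} \quad \text{for } j \notin \hJ.
$$
Since $S$ and $\hI$ are ideals, the product of each of these sets with $\{k\}$ is a segment.
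\end{proof}

\subsection{}
Let $Z^+ := Z \sqcup \{\top\}$ be obtained from $Z$ by adjoining a greatest element $\top$. Its ideals are the ideals of $Z$, together with $Z^+$ itself. Set
$$
Q := \hX \times \hY, \qquad H := Q \times Z^+,
$$
with the product orders. For an ideal $W$ of $H$ and $q \in Q$, the {\it column} $W_q := \{k \mid (q,k) \in W\}$ is an ideal of $Z^+$. When $X,Y,Z$ are chains, $W$ is a plane partition in a box.

For $q \in Q$, define a function $\mu_q$ on $\J(Z^+)$ by
$$
\mu_q(K) := \gamma(\{q\} \times \hK) \quad \text{for } K \in \J(Z), \qquad \mu_q(Z^+) := 0.
$$
The {\it weight} of $W$ is
$$
\wt(W) := \sum_{q \in Q} \mu_q(W_q).
$$
We say that an ideal $W$ of $H$ is {\it admissible} for $(I,J,K)$ if
\begin{enumerate}
\item[(A1)] $K \subseteq W_q$ for all $q \in Q$, and
\item[(A2)] $\top \notin W_q$ for all $q \notin \hI \times \hJ$.
\end{enumerate}

\begin{theorem}\label{thm:formula}
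Let $\gamma$ be a ballot array. For all $(I,J,K)$, we have
\begin{equation}\label{eq:formula}
F_\gamma(I,J,K) = F_\gamma(X,Y,K) + \min_W \wt(W),
\end{equation}
where $W$ ranges over the ideals of $H$ that are admissible for $(I,J,K)$.
\end{theorem}
\begin{proof}
Put $B = \hI \times \hJ$. By \eqref{eq:F}, we have
$$
F_\gamma(I,J,K) - F_\gamma(X,Y,K) = \sum_{q \in Q \setminus B} \mu_q(K).
$$
The right-hand side is the weight of the admissible ideal $(Q \times K) \cup (B \times Z^+)$. We must show that no admissible ideal $W$ has smaller weight.

For $k \in Z$, let $W^k := \{q \in Q \mid (q,k) \in W\}$, which is an ideal of $Q$. If $q \notin B$, then (A1) and (A2) give $K \subseteq W_q \subseteq Z$, and so
$$
\mu_q(W_q) = \mu_q(K) + \sum_{k \in W_q \setminus K} \gamma(q,k).
$$
Summing over $q$ and grouping the last terms according to $k$, we obtain
$$
\wt(W) - \sum_{q \in Q \setminus B} \mu_q(K) = \sum_{q \in B} \mu_q(W_q) + \sum_{k \in Z \setminus K} \gamma\big((W^k \setminus B) \times \{k\}\big).
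$$
Each term of the first sum on the right is either $0$ or the sum of $\gamma$ over a segment. Each term of the second sum is nonnegative by Lemma~\ref{lem:corner}.
\end{proof}

For the function of \S\ref{ssec:example}, the nonzero entries of the array are
$$
\gamma(1,1,1) = \gamma(1,0,2) = \gamma(0,1,2) = 1, \qquad \gamma(1,1,2) = -1.
$$
Formula \eqref{eq:formula} then becomes \eqref{eq:example}, with $h_{ij} = |W_{(i,j)}|$. The column over $(0,0)$ has weight $0$ and was omitted.

\subsection{}\label{ssec:construction}
The weight is an affine function of $W$. Indeed, set $\omega(q,k) := \gamma(q,k)$ for $k \in Z$, and $\omega(q,\top) := -\mu_q(Z)$. A column that contains $\top$ is equal to $Z^+$, so for every ideal $W$ we have
\begin{equation}\label{eq:affine}
\wt(W) = \gamma(Q \times \{0\}) + \sum_{v \in W} \omega(v).
\end{equation}
The minimum in \eqref{eq:formula} is thus a closure problem in the sense of \cite{Pic}. Let $\NN_\gamma$ be the network over $X \sqcup Y \sqcup Z$ with auxiliary vertex set $H$ and the following arcs:
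\begin{enumerate}
\item[(a)] an arc of infinite capacity from each element of $H$ to each element that it covers;
\item[(b)] an arc $k \to (q,k)$ of infinite capacity, for each $k \in Z$ and each maximal $q \in Q$;
\item[(c)] arcs $(i,0,\top) \to i$ and $(0,j,\top) \to j$ of infinite capacity, for each $i \in X$ and $j \in Y$;
\item[(d)] for each $v \in H$, an arc $v \to t$ of capacity $\omega(v)$ if $\omega(v) > 0$, or an arc $s \to v$ of capacity $-\omega(v)$ if $\omega(v) < 0$.
\end{enumerate}

\begin{corollary}\label{cor:network}
If $\gamma$ is a ballot array, then $F_\gamma - \cut_{\NN_\gamma}$ is an affine function. In particular, $F_\gamma$ is represented by a network with $(|X|+1)(|Y|+1)(|Z|+1)$ auxiliary vertices.
\end{corollary}
\begin{proof}
Fix $(I,J,K)$ and a subset $W \subseteq H$, and consider the arcs that leave $\{s\} \cup I \cup J \cup K \cup W$. None of them has type (a) if and only if $W$ is an ideal. Suppose that this is the case. Then none has type (b) if and only if (A1) holds. Moreover, $(i,j,\top) \in W$ implies that $(i,0,\top)$ and $(0,j,\top)$ belong to $W$, so none has type (c) if and only if (A2) holds. The cuts of finite capacity therefore correspond to the admissible ideals. By \eqref{eq:affine}, the capacity of such a cut differs from $\wt(W)$ by a constant that depends only on $\gamma$.

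The first claim now follows from Theorem~\ref{thm:formula}, since $F_\gamma(X,Y,K)$ is an affine function of $K$. The second follows from Lemma~\ref{lem:basic}(2) and (3).
\end{proof}

\section{Cubic functions on distributive lattices}\label{sec:cubic}

\subsection{}
Let $f$ be a cubic function on $\J(P)$, with coefficients $f_A$ as in \eqref{eq:expansion}. For $i,j,k \in P$, we write $f_{ij} := f_{\{i,j\}}$ and $f_{ijk} := f_{\{i,j,k\}}$ when the indices are distinct and pairwise incomparable. In all other cases, these symbols denote $0$.

\begin{lemma}\label{lem:coefficients}
A cubic function $f$ is submodular if and only if
\begin{equation}\label{eq:coefficients}
f_{ij} + \sum_{k \in K} f_{ijk} \leq 0 \qquad \text{for all } i,j \in P \text{ and } K \in \J(P).
\end{equation}
\end{lemma}
\begin{proof}
If $i \neq j$ are minimal elements of $P \setminus K$, then the left-hand side of \eqref{eq:coefficients} is the corresponding second difference of $f$. So \eqref{eq:coefficients} implies submodularity by Lemma~\ref{lem:local}.

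Conversely, suppose that $f$ is submodular, and let $i,j,K$ be arbitrary. If $i$ and $j$ are equal or comparable, then the left-hand side of \eqref{eq:coefficients} is $0$. Otherwise, let $K'$ be the set of elements of $K$ that are incomparable to both $i$ and $j$. Only these elements contribute to the sum. Both $i$ and $j$ are maximal in the ideal generated by $K' \cup \{i,j\}$. Removing them leaves an ideal $I$ such that $i$ and $j$ are minimal in $P \setminus I$.

We have $K' \subseteq I$. An element of $I$ that is incomparable to $i$ and $j$ lies weakly below an element of $K'$, so it belongs to $K$, and hence to $K'$. It follows that $\sum_{k \in I} f_{ijk} = \sum_{k \in K} f_{ijk}$. Thus the left-hand side of \eqref{eq:coefficients} is a second difference of $f$ at $I$, and is nonpositive.
\end{proof}

\subsection{}
The {\it polarization} of $f$ is the array $\gamma$ on $\hP \times \hP \times \hP$ given, for $i,j,k \in P$, by
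$$
\gamma(i,j,k) := -\tfrac16 f_{ijk}, \qquad \gamma(i,j,0) = \gamma(i,0,j) = \gamma(0,i,j) := -\tfrac16 f_{ij}.
$$
Entries with two or more indices equal to $0$ are defined to be $0$. The array is invariant under permutations of its three indices.

\begin{proposition}\label{prop:polarization}
The function $f(I) - F_\gamma(I,I,I)$ is affine. If $f$ is submodular, then $\gamma$ is a ballot array.
\end{proposition}
\begin{proof}
Each antichain $A \subseteq I$ with two or three elements accounts for exactly six entries of $\gamma$ in $\hI \times \hI \times \hI$, all equal to $-f_A/6$. The remaining entries vanish. Thus $F_\gamma(I,I,I)$ is the part of \eqref{eq:expansion} with $|A| \geq 2$, which proves the first claim.

For the second claim, by symmetry it is enough to consider segments $\{i\} \times \{j\} \times \hK$. If $i,j \in P$, the sum of $\gamma$ over this segment is nonnegative by \eqref{eq:coefficients}. Taking $K = \emptyset$ in \eqref{eq:coefficients} shows that every entry of $\gamma$ with an index equal to $0$ is nonnegative. This covers the segments with $i = 0$ or $j = 0$.
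\end{proof}

\subsection{Proof of Theorem~\ref{thm:cubic}}
Condition (3) implies (2) by definition, and (2) implies (1) by Lemma~\ref{lem:basic}(1). Suppose that $f$ is submodular, and let $\gamma$ be its polarization. By Proposition~\ref{prop:polarization} and Corollary~\ref{cor:network}, applied with $X = Y = Z = P$, the function $F_\gamma$ is represented by a network with $(n+1)^3$ auxiliary vertices. By Lemma~\ref{lem:basic}(4), so is $I \mapsto F_\gamma(I,I,I)$. This function differs from $f$ by an affine function, and (3) follows. \qed

\begin{remark}
The arcs of infinite capacity in this network depend only on $P$. The function $f$ enters only through the weights of single vertices, and these weights depend linearly on $f$.
\end{remark}

\section{Energies with ordered labels}\label{sec:labels}

\subsection{}
We identify $D = \{0,\ldots,N-1\}$ with the lattice of ideals of the chain $\{1,\ldots,N-1\}$, so that $D^n$ is the lattice of ideals of a disjoint union of $n$ chains. In this case polarization is not needed, and we obtain a smaller network.

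\begin{proposition}\label{prop:ternary}
Every submodular function $f : D^3 \to \R$ is represented by a network with $N^3$ auxiliary vertices and at most $4N^3$ arcs, which can be computed with $O(N^3)$ operations.
\end{proposition}
\begin{proof}
Let $X = Y = Z = \{1,\ldots,N-1\}$, so that $\hX = \hY = \hZ = D$. Taking successive differences in the three directions gives the unique array $\gamma$ such that
$$
f(x,y,z) = -\sum_{i \leq x,\; j \leq y,\; k \leq z} \gamma(i,j,k).
$$
The entries with two or more indices equal to $0$ contribute an affine function. We replace them by $0$, after which $f - F_\gamma$ is affine.

For $i,j \geq 1$ and $z \in D$, submodularity gives
$$
\sum_{k \leq z} \gamma(i,j,k) = f(i-1,j,z) + f(i,j-1,z) - f(i,j,z) - f(i-1,j-1,z) \geq 0,
$$
and the same holds in the other two directions. The case $z = 0$ shows that all entries with exactly one index equal to $0$ are nonnegative, which covers the remaining segments. So $\gamma$ is a ballot array, and $f - \cut_{\NN_\gamma}$ is affine by Corollary~\ref{cor:network}.

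The poset $H$ is a product of three chains with $N$ elements each. The network $\NN_\gamma$ has $3N^2(N-1)$ arcs of type (a), $3(N-1)$ arcs of types (b) and (c), and at most $N^3$ arcs of type (d). The affine function requires at most $3(N-1)$ more. The total is at most $4N^3 - 3N^2 + 6(N-1) \leq 4N^3$. All the capacities are obtained from the table of $f$ with $O(N^3)$ operations.
\end{proof}

\subsection{}
The terms of a submodular energy need not be submodular. As in the case of two labels \cite{BM,KZa}, this is repaired by moving pairwise interactions between the terms.

\begin{lemma}\label{lem:regroup}
Let $f = \sum_{T \in \T} f_T$ be a third-order energy with $m$ terms. With $O(mN^3)$ operations, one can decide whether $f$ is submodular and, if it is, write $f = \sum_{T \in \T} f'_T$ where each $f'_T$ is a submodular function of the variables indexed by $T$.
\end{lemma}
\begin{proof}
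Fix two variables $x_u, x_v$ and two labels $i,j \geq 1$. Let $\delta$ denote the second difference as $x_u$ goes from $i-1$ to $i$ and $x_v$ goes from $j-1$ to $j$, regarded as a function of the other variables. Every second difference on $D^n$ has this form.

We have $\delta f_T = 0$ unless $u,v \in T$. In the latter case $\delta f_T$ depends only on the third variable of $T$, and we let $M_T$ be its maximum. Distinct triples containing $u$ and $v$ have distinct third variables, so
$$
\max \delta f = \sum_{T \ni u,v} M_T.
$$
By Lemma~\ref{lem:local}, $f$ is submodular if and only if this sum is nonpositive for all $u,v,i,j$.

Suppose that this is the case. Choose numbers $\lambda_T$, for the triples $T \in \T$ containing $u$ and $v$, such that $\sum_T \lambda_T = 0$ and $\lambda_T = -M_T$ for all but one $T$. Then $M_T + \lambda_T \leq 0$ for all of these triples. Add $\lambda_T\,[x_u \geq i]\,[x_v \geq j]$ to $f_T$. This leaves $f$ unchanged, adds $\lambda_T$ to $\delta f_T$, and alters no other second difference of $f_T$. After doing so for all $u,v,i,j$, every term is submodular.

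For each $T$ we compute $3(N-1)^2$ maxima of $N$ numbers each. The corrections to $f_T$ form three functions of two variables, which are obtained from the $\lambda_T$ by partial summation. This takes $O(N^3)$ operations for each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
A cut function is submodular by Lemma~\ref{lem:basic}(1). If $f$ is submodular, apply Proposition~\ref{prop:ternary} to each of the terms $f'_T$ of Lemma~\ref{lem:regroup}, and glue the $m$ networks together.
\end{proof}

\subsection{}
A dimension count shows that the number of arcs cannot be substantially reduced.

\begin{proposition}\label{prop:lower}
Some submodular function on $D^3$ is not represented by any network with fewer than $N^3 - 1$ arcs.
\end{proposition}
\begin{proof}
We may assume that capacities are finite and that no auxiliary vertex is isolated. Up to isomorphism, there are then finitely many graphs with at most $N^3-2$ arcs. Fix one of them, and fix a minimizing set $W$ for each point of $D^3$. The represented function is then linear in the capacities and the additive constant, so it lies in a subspace of $\R^{D^3}$ of dimension at most $N^3 - 1$. Altogether we obtain finitely many proper subspaces. On the other hand, all the second differences of $-(xy+yz+zx)$ are equal to $-1$, so the cone of submodular functions has nonempty interior by Lemma~\ref{lem:local}.
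\end{proof}

\subsection{}
We now restate the result in the language of valued constraints, where auxiliary variables must take values in the same set $D$ and costs may be infinite. A function is {\it expressible} by a class of cost functions if, up to an additive constant, it is obtained from a sum of members of the class by minimizing over some of the variables.

\begin{corollary}\label{cor:express}
Every submodular function $f : D^3 \to \R \cup \{\infty\}$ is expressible by submodular functions of at most two variables on $D$. If $f$ takes only finite values, these functions can be chosen to take only finite values.
\end{corollary}
\begin{proof}
Suppose first that $f$ is finite, and represent it by a network with finite capacities. Replace each auxiliary vertex by a variable $w \in D$, placing the vertex on the source side when $w \geq 1$. An arc of capacity $c$ then contributes either a function of at most one variable or a function of the form $c\,[w \geq i]\,[w' < j]$. All of these are submodular, also when $c = \infty$.

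In general, write $D^3 = \J(P)$, where $P$ is a union of three chains. The set $L$ on which $f$ is finite is a sublattice, which we may assume to be nonempty. Let $I_0$ and $I_1$ be its least and greatest elements, and for $j \in I_1$ let $I(j)$ be the least element of $L$ containing $j$. An ideal $I$ lies in $L$ if and only if $I_0 \subseteq I \subseteq I_1$ and $I(j) \subseteq I$ for all $j \in I$. These conditions can be imposed by arcs of infinite capacity.

Let $P' \subseteq I_1 \setminus I_0$ contain one element $j$ for each distinct value of $I(j)$, and order $P'$ by inclusion of the $I(j)$. Then $I \mapsto I \cap P'$ is an isomorphism $L \simeq \J(P')$. The poset $P'$ is covered by three chains, so every function on $\J(P')$ is cubic by \eqref{eq:expansion}. Theorem~\ref{thm:cubic} gives a network for $f|_L$. We add the arcs that impose $I \in L$, and conclude as before.
\end{proof}

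A {\it conservative language} is a set $\Gamma$ of rational-valued cost functions on a finite unordered set, which contains all $\{0,1\}$-valued functions of one variable. Kolmogorov and \v{Z}ivn\'y \cite{KZi} proved a complexity dichotomy for these languages. By \cite{KTZ}, it can be stated as follows.

\begin{theorem}[\cite{KZi,KTZ}]\label{thm:dichotomy}
Let $\Gamma$ be a conservative language. Either minimizing sums of members of $\Gamma$ is NP-hard, or there is a total order on the domain for which every member of $\Gamma$ is submodular.
\end{theorem}

\begin{corollary}
Let $\Gamma$ be a finite conservative language whose members have at most three variables. Then minimizing sums of members of $\Gamma$ is either NP-hard, or reduces to one minimum cut problem whose size is linear in the size of the instance.
\end{corollary}
\begin{proof}
In the second case of Theorem~\ref{thm:dichotomy}, replace each term by the network of Proposition~\ref{prop:ternary}, and identify the terminals that belong to the same variable.
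\end{proof}

\section{Antichains with four elements}\label{sec:width}

\subsection{}
For completeness, we include the argument of \v{Z}ivn\'y, Cohen, and Jeavons \cite{ZCJ}, in a form that applies to any poset. Let $E$ be a finite set, and let $\varphi : 2^E \to 2^E$ preserve both inclusions and cardinalities. Given ideals $(I_e \mid e \in E)$ of $P$, define
$$
I'_e := \{\, i \in P \mid e \in \varphi(\{e' \in E \mid i \in I_{e'}\}) \,\}.
$$
These are again ideals, because $\varphi$ preserves inclusions.

\begin{lemma}[\cite{ZCJ}]\label{lem:rearrange}
Every cut function $f$ satisfies $\sum_{e \in E} f(I'_e) \leq \sum_{e \in E} f(I_e)$.
\end{lemma}
\begin{proof}
Take a network for $f$ with finite capacities, and choose a minimum cut for each $I_e$. For a vertex $v$, let $E_v$ be the set of $e$ such that $v$ is on the source side of the $e$-th cut. Define new cuts by placing $v$ on the source side of the $e$-th one when $e \in \varphi(E_v)$. This cut separates $s$ from $t$, and its source side meets $P$ in $I'_e$. The number of new cuts to which an arc $u \to v$ contributes is
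$$
|\varphi(E_u) \setminus \varphi(E_v)| \leq |\varphi(E_u)| - |\varphi(E_u \cap E_v)| = |E_u \setminus E_v|.
$$
Hence the total capacity does not increase.
\end{proof}

Take $E = \{a,b,c,d,e\}$, and write subsets as words. Let $\varphi$ fix $\emptyset$ and $E$, and define it on the other subsets by the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
size & exceptional sets & image of every other set \\
\hline
1 & $a \mapsto d, \quad b \mapsto d$ & $e$ \\
\hline
2 & $ab \mapsto cd, \quad cd \mapsto ce$ & $de$ \\
\hline
3 & $ace \mapsto ade, \quad bde \mapsto bde$ & $cde$ \\
\hline
4 & $abce \mapsto acde, \quad acde \mapsto acde$ & $bcde$ \\
\hline
\end{tabular}
\end{center}
Comparing consecutive rows shows that $\varphi$ preserves inclusions. One uses that $ab$ and $cd$ are disjoint, that neither is contained in $ace$ or $bde$, and that no set of size four contains both $ace$ and $bde$.

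\subsection{Proof of Theorem~\ref{thm:width}}
If $P$ has no antichain with four elements, then every function on $\J(P)$ is cubic by \eqref{eq:expansion}, and Theorem~\ref{thm:cubic} applies.

Suppose that $A = \{1,2,3,4\}$ is an antichain of $P$. Following \cite{ZCJ}, define $\theta : 2^A \to \R$ by $\theta(\emptyset) = \theta(A) = -1$ and $\theta(12) = 1$, with all other values equal to $0$. Each second difference of $\theta$ has the form $\theta(S) - 1$ or $-\theta(S) - \theta(S')$ with $|S| = |S'| = 2$. So $\theta$ is submodular, and so is the function $f(I) := \theta(I \cap A)$ on $\J(P)$.

Let $I_0$ be the set of elements that lie strictly below some element of $A$. Let $I_a,\ldots,I_e$ be the ideals obtained by adjoining to $I_0$ the sets
$$
13, \qquad 14, \qquad 23, \qquad 24, \qquad 34.
$$
For the map $\varphi$ above, the ideals $I'_a,\ldots,I'_e$ are obtained by adjoining to $I_0$ the sets
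$$
3, \qquad 4, \qquad 12, \qquad 134, \qquad 234.
$$
The values of $f$ add up to $0$ on the first list and to $1$ on the second. By Lemma~\ref{lem:rearrange}, $f$ is not a cut function. \qed

\subsection{}
Since parallel arcs can be merged, Proposition~\ref{prop:lower} shows that some submodular function on $D^3$ requires $\Omega(N^{3/2})$ auxiliary vertices. Our network uses $N^3$.

\begin{question}
What is the order of growth of the number of auxiliary vertices needed to represent every submodular function on $D^3$?
\end{question}

\end{document}
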